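# Stable flat-top quantum droplets and an infinite cascade of ground-state transitions in a deep quasi-one-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze large quantum droplets of the cubic-quartic discrete Gross–Pitaevskii equation at an arbitrary hopping rate. The lattice carries exactly two monotone fronts, one stable and one unstable, throughout an open interval of chemical potentials containing the Thomas–Fermi value. This allows us to classify the large single-humped droplets in that interval. The number of orbitally stable ones is proportional to the norm $N$. For large $N$ the ground state is unique, except at a sequence of norms with asymptotic spacing $25/36$, where it jumps between an on-site and an inter-site droplet. Its chemical potential approaches the Thomas–Fermi value along a sawtooth of amplitude $625/(10368N)$, independent of the hopping rate at leading order. All results are proved analytically.

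## I. INTRODUCTION

Quantum droplets are self-bound states of Bose–Bose mixtures in which mean-field attraction is balanced by the Lee–Huang–Yang repulsion [1–3]. For an elongated mixture in a deep optical lattice, Otajonov, Umarov and Abdullaev [4] derived a discrete Gross–Pitaevskii equation with cubic and quartic terms. They found the conditions for modulational instability and constructed approximate localized modes. For the parameters they examined, the strongly localized odd modes were stable, while the even and flat-top modes were unstable. Their quasi-continuous variational calculation indicated that the chemical potential tends to its Thomas–Fermi value at large norm.

Lattices can pin fronts between two uniform states [5], and this leads to multistability. The effect has been studied numerically and by asymptotic methods for cubic-quintic [6], quadratic-cubic [7–9] and cubic-quartic [10] lattices. In a continuous model with a periodic potential, Kartashov and Zezyulin [11] observed numerically that the chemical potentials of odd and even droplets oscillate with the norm and that their energies cross repeatedly.

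The closest rigorous results concern weak coupling. Alfimov, Korchagin and Pelinovsky [12] proved that in-phase modes of any length on the upper amplitude branch are orbitally stable near the anticontinuum limit, for a class of models that includes ours. Hesoun, Stehlík and Volek [13] found exactly two monotone fronts in a bistable lattice with small coupling. General theories construct localized states from fronts [14] and transfer spectral information from the fronts to these states [15]. They need hypotheses on the fronts, which Ref. [15] verifies for small coupling.

In this work we remove the restriction on the coupling, and we determine which droplet is the ground state at a given large norm. The main tool is a count of complex fronts that is invariant under changes of the parameters. The use of complex orbits to study real separatrices goes back to Ushiki [16]. We have not found this count, or the ground-state law that follows from it, in the literature.

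Section II introduces the model. Front-like solutions are described in Sec. III. In Sec. IV we classify and count the stable flat-top droplets. The ground state and the Thomas–Fermi limit are treated in Sec. V, and Sec. VI contains the conclusions. The fronts are counted in Appendix A.

## II. THE MODEL

The equation derived in Ref. [4] is

$$i\dot\psi_n+\kappa\Delta\psi_n+\gamma|\psi_n|^2\psi_n-\delta|\psi_n|^3\psi_n=0, \tag{1}$$

where $n\in\mathbb Z$ and $\Delta\psi_n=\psi_{n+1}+\psi_{n-1}-2\psi_n$. We take $\gamma,\delta>0$. Measuring $\psi$ in units of $\gamma/\delta$ and time in units of $\delta^2/\gamma^3$ sets $\gamma=\delta=1$ and replaces $\kappa$ by $\kappa\delta^2/\gamma^3$. The staggering $\psi_n\to(-1)^n\psi_n$ and a frequency shift reverse the sign of $\kappa$, so we assume $\kappa>0$. The conserved norm and energy are

$$N=\sum_n|\psi_n|^2,\qquad H=\sum_n\Big[\kappa|\psi_{n+1}-\psi_n|^2-\tfrac12|\psi_n|^4+\tfrac25|\psi_n|^5\Big].$$

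Nonnegative stationary states $\psi_n=u_ne^{-i\mu t}$ obey

$$\kappa\Delta u_n=f(u_n),\qquad f(u)=u^4-u^3-\mu u. \tag{2}$$

For $-4/27<\mu<0$, the polynomial $f$ has four simple real zeros. One is negative, and the others satisfy $0<b<2/3<A<1$. We have $f'(0)>0$, $f'(b)<0$ and $f'(A)>0$. The density $\rho(\mu)=A^2$ increases with $\mu$. The Thomas–Fermi values are

$$\mu_*=-\tfrac{25}{216},\qquad A_*=\tfrac56,\qquad \rho_*=\tfrac{25}{36},\qquad \rho'(\mu_*)=4 .$$

For $u\ge0$, the difference $H-\mu_*N$ equals

$$F(u)=\sum_n\big[\kappa(u_{n+1}-u_n)^2+W(u_n)\big],\qquad W(u)=\tfrac25u^2(u-A_*)^2\big(u+\tfrac12A_*\big). \tag{3}$$

A *front* is a strictly increasing solution of Eq. (2) with limits $0$ and $A$. A *droplet* is a positive square-summable solution that is nondecreasing up to some site and nonincreasing afterwards. A *ground state* minimizes $H$ at fixed $N$. States are counted up to translations and constant phase factors.

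Perturbations $\psi=(u+v+iw)e^{-i\mu t}$ satisfy, to first order, $\dot v=L_-w$ and $\dot w=-L_+v$, where

$$L_+=-\kappa\Delta+f'(u_n),\qquad L_-=-\kappa\Delta+f(u_n)/u_n .$$

A droplet is *orbitally stable* if solutions starting near it in $\ell^2$ remain near the circle $\{e^{i\vartheta}u\}$ for all time.

We will use three elementary facts.

**(E1)** A bounded solution of Eq. (2), real or complex, satisfies $|f(u_n)|\le4\kappa\sup|u|$. Its bound therefore depends only on the parameters. A bounded nonnegative solution satisfies $u\le A$ by the maximum principle.

**(E2)** Let a real sequence solve $\kappa\Delta v_n=V_nv_n$ with $V_n\ge c>0$. On a half-line, a bounded $v$ either vanishes identically or has one sign, with $|v|$ decreasing strictly and exponentially toward the infinite end. On a finite interval, a $v$ that is positive at both ends is positive and convex. The exponential bound also holds for complex $v$ and $V$ with $\operatorname{Re}V\ge c$. These statements apply to $u$ near $0$, to $A-u$ near $A$, and to $\operatorname{Im}u$ near both, with $V$ a divided difference of $f$.

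**(E3)** A nonconstant real solution cannot tend to $b$ monotonically, and a solution with $\operatorname{Im}u>0$ cannot tend to $b$. Otherwise, since $f'(b)<0$, the sequence $|u-b|$ or $\operatorname{Im}u$ would be positive and concave on a half-line and would tend to zero there.

## III. FRONT-LIKE SOLUTIONS

The edges of a large droplet are fronts, so we describe these first.

**Theorem 1.** *For every $\kappa>0$ there are numbers $-4/27<\mu_-<\mu_*<\mu_+<0$ with the following properties.*

1. *For $\mu\in(-4/27,0)$, a front exists if and only if $\mu_-\le\mu\le\mu_+$.*
2. *For $\mu_-<\mu<\mu_+$ there are exactly two fronts, and $L_+$ is invertible at both. It is positive at one of them, the stable front $\phi^\mu$. It has exactly one negative eigenvalue at the other, the unstable front.*
3. *At $\mu=\mu_\pm$ there is exactly one front.*

The proof is given in Appendix A. We fix a translate of $\phi^{\mu_*}$ and continue it in $\mu$. By the implicit function theorem in $\ell^1$, the function

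$$m(\mu)=\sum_{n\le0}(\phi^\mu_n)^2+\sum_{n\ge1}\big[(\phi^\mu_n)^2-\rho(\mu)\big]$$

is smooth on $(\mu_-,\mu_+)$. We define the surface energy $\sigma=F(\phi^{\mu_*})$ and the norm offset $N_0=2m(\mu_*)$.

For small $\kappa$, place the step between sites $0$ and $1$. Expanding Eq. (2) at $\mu_*$ gives $\phi_0=\frac{36}5\kappa+O(\kappa^2)$ and $\phi_1=\frac56-\frac{12}5\kappa+O(\kappa^2)$. Hence

$$\sigma=\tfrac{25}{36}\kappa-8\kappa^2+O(\kappa^3),\qquad N_0=-8\kappa+O(\kappa^2).$$

## IV. FLAT-TOP DISCRETE DROPLETS

Fix $\kappa>0$ and $\mu_-<\mu_1<\mu_2<\mu_+$. Constants below may depend on these three numbers. Two stable fronts separated by $M$ sites form the profile

$$U^{M,\mu}_n=\phi^\mu_{\min(n,\,M+1-n)} .$$

It is on-site for odd $M$ and inter-site for even $M$.

**Theorem 2.**

1. *For all large $M$ and all $\mu\in[\mu_1,\mu_2]$, there is a symmetric, orbitally stable droplet $u^{M,\mu}$ with $\|u^{M,\mu}-U^{M,\mu}\|_{\ell^2}=O(e^{-cM})$. Its norm increases strictly with $\mu$ and equals*
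$$N_M(\mu)=M\rho(\mu)+2m(\mu)+O(e^{-cM}). \tag{4}$$
2. *Every other droplet with $\mu\in[\mu_1,\mu_2]$ and sufficiently large norm is linearly unstable, and is not a local minimizer of $H$ at fixed $N$.*
3. *The number of stable droplets with norm $N$ and $\mu\in[\mu_1,\mu_2]$ is*
$$N\left[\frac1{\rho(\mu_1)}-\frac1{\rho(\mu_2)}\right]+O(1). \tag{5}$$
4. *If $N\to\infty$ along a sequence of droplets whose chemical potentials tend to a negative limit, that limit lies in $[\mu_-,\mu_+]$.*

Once Theorem 1 is available, the first two parts follow the gluing strategy of Refs. [14,15]. We give the details needed for Eq. (1).

### A. Even and odd stable droplets

The profile $U=U^{M,\mu}$ solves Eq. (2) except at the central sites, where the error is $O(e^{-cM})$. Choose cutoffs with $\chi_1^2+\chi_2^2=1$ that vary smoothly across the middle third of the plateau. For the operator $L_+$ evaluated at $U$,

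$$\langle w,L_+w\rangle=\sum_{j=1,2}\langle\chi_jw,L_+\chi_jw\rangle+O(M^{-2})\|w\|^2 .$$

On the support of each cutoff, $L_+$ differs by $O(e^{-cM})$ from the operator of a stable front or its mirror image. Thus $L_+\ge c_0>0$, uniformly in $\mu$ and large $M$. The contraction principle gives a solution $u=u^{M,\mu}$ within $O(e^{-cM})$ of $U$, and Eq. (4) follows.

There is an $\varepsilon>0$, independent of $M$, such that $u$ is the only $\ell^2$ solution with $\sup|u-U|<\varepsilon$. Indeed, the difference of two such solutions is annihilated by an operator within $O(\varepsilon)$ of $L_+$. In particular, $u$ is symmetric and depends smoothly on $\mu$.

On any fixed block at its left edge, $u$ is positive and increasing for large $M$. Fact (E2) extends this to the left tail and shows that $A-u$ is positive and convex on the plateau. Hence $u$ is a droplet.

At this droplet $L_+\ge c_0/2$. Also $L_-u=0$ with $u>0$, and the essential spectrum of $L_-$ starts at $-\mu>0$. So zero is the lowest eigenvalue of $L_-$, and it is simple and isolated. The second variation of $H-\mu N$ is proportional to $\langle v,L_+v\rangle+\langle w,L_-w\rangle$, which is positive definite transversally to the phase circle. The conserved quantity $H-\mu N$ is therefore a Lyapunov function, and $u$ is orbitally stable.

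Finally, $L_+\partial_\mu u=u$ gives $N_M'(\mu)=2\langle u,L_+^{-1}u\rangle>0$. This proves part 1.

### B. Edges of large droplets and instability

Consider droplets $u^k$ with $N_k\to\infty$ and $\mu_k\to\mu\in(-4/27,0)$. At the maximum of a droplet $f\le0$, so its height lies between $b(\mu_k)$ and $A(\mu_k)$. Translate so that the rising flank crosses $b(\mu)/2$ between sites $0$ and $1$. Pass to a subsequence that converges pointwise.

The limit is nonconstant because $f(b/2)\ne0$, and it tends to $0$ on the left. If it were not nondecreasing, it would eventually decrease to a zero of $f$ below $A$. By (E3) this zero is $0$. Monotonicity of the tails and (E2) would then bound $N_k$, a contradiction.

The limit is thus nondecreasing, and it tends to $A$ by (E3). It is strictly increasing, since its nonnegative differences solve a linear three-term recurrence and cannot vanish at one site without vanishing everywhere. It is therefore a front. The same holds for the mirror image of the right edge.

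This proves part 4 when the limit exceeds $-4/27$. The maximum principle excludes $\mu_k<-4/27$. If $\mu_k\to-4/27$, normalize the edge at level $1/3$. The limit is bounded and convex, hence equal to $1/3$, which is not a solution.

Now let $\mu_k\in[\mu_1,\mu_2]$. By Theorem 1 there are two cases.

*Both limiting edges are stable.* The droplet has one hump and lies below $A(\mu_k)$. It is therefore uniformly close to $U^{M_k,\mu_k}$ for some $M_k\to\infty$. Local uniqueness gives $u^k=u^{M_k,\mu_k}$ for large $k$.

*One limiting edge is unstable.* There is then a finitely supported $\chi$ at that edge with $\langle\chi,L_+\chi\rangle\le-c<0$ for large $k$. Put

$$v=\chi-N_k^{-1}\langle\chi,u^k\rangle u^k .$$

This vector is orthogonal to $u^k$, and $\|v-\chi\|=O(N_k^{-1/2})$. Hence $\langle v,L_+v\rangle<0$, so $u^k$ is not a constrained local minimizer.

The Vakhitov–Kolokolov argument [17] now applies. The range of $L_-^{1/2}$ is the orthogonal complement of $u^k$, so $L_-^{1/2}L_+L_-^{1/2}$ has a negative direction. This operator is a compact perturbation of $(-\kappa\Delta-\mu_k)^2$ and therefore has an eigenvalue $-\lambda^2<0$. The linearized equations have a mode growing as $e^{\lambda t}$.

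Since the sequence was arbitrary, part 2 follows.

### C. Number of stable droplets

The branch with label $M$ contains exactly one droplet of norm $N$ when $N_M(\mu_1)\le N\le N_M(\mu_2)$, and none otherwise. By Eq. (4), this condition reads

$$N/\rho(\mu_2)+O(1)\le M\le N/\rho(\mu_1)+O(1).$$

Different labels give different droplets, since at equal $\mu$ their norms differ. This proves Eq. (5). ∎

Half of the stable droplets are inter-site, up to a bounded error. Thus neither even symmetry nor a flat top causes instability by itself. The unstable flat-top mode of Ref. [4] with $\gamma=1$ and $\delta=0.3$ has rescaled amplitude $0.3<2/3$. It lies on the modulationally unstable branch $b$, so there is no conflict with that calculation.

The chemical potentials of stable droplets accumulate on the whole interval $[\mu_-,\mu_+]$ as $N\to\infty$. Stability alone therefore does not select the Thomas–Fermi value. As $\kappa\to0$, the interval fills $(-4/27,0)$ (see Appendix A3), and $1/\rho(\mu_-)-1/\rho(\mu_+)$ tends to $5/4$.

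## V. GROUND STATE AND THOMAS–FERMI LIMIT

Let $E(N)$ be the infimum of $H$ at norm $N$.

**Theorem 3.** *For every $\kappa>0$ and $N>0$, a ground state exists. There is a sequence*

$$T_M=N_0+\tfrac{25}{36}\big(M+\tfrac12\big)+O(M^{-1})$$

*such that the following holds for all large $M$.*

1. *For $T_{M-1}<N<T_M$, the ground state is unique. It is the orbitally stable droplet $u^{M,\mu}$ of norm $N$.*
2. *At $N=T_M$ there are exactly two ground states, with labels $M$ and $M+1$. One is on-site and the other is inter-site.*
3. *With $\nu=N-N_0-\frac{25}{36}M$, the ground state of label $M$ satisfies*
$$E(N)=-\frac{25}{216}N+2\sigma+\frac{25}{288}\frac{\nu^2}{N}+O(N^{-2}), \tag{6}$$
$$\mu(N)=-\frac{25}{216}+\frac{25}{144}\frac{\nu}{N}+O(N^{-2}). \tag{7}$$

*In particular, $\mu$ drops by $625/(5184N)+O(N^{-2})$ at each transition.*

### A. Existence and shape

A profile of norm $N$ spread smoothly over $\ell$ sites has kinetic energy $O(\ell^{-2})$, attractive energy of order $-\ell^{-1}$, and repulsive energy $O(\ell^{-3/2})$. Hence $E(N)<0$. Placing two profiles far apart gives $E(N+N')\le E(N)+E(N')$, so $E$ is strictly decreasing.

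We use the rearrangement inequality of Ref. [18]. It states that arranging the values $|\psi_n|$ in decreasing order on the sites $0,1,-1,2,-2,\dots$ does not increase $\sum|\psi_{n+1}-\psi_n|^2$. A minimizing sequence may therefore be taken nonnegative with $u_n^2\le N/(|n|+1)$. A subsequence converges in $\ell^4$ and $\ell^5$. Its limit has norm at most $N$ and energy at most $E(N)$. Since $E$ is strictly decreasing, the limit is a ground state.

If $\psi$ is any ground state, so is $u=|\psi|$. Equation (2) forces $u>0$. Equality of the two kinetic energies then forces $\psi$ to have constant phase.

Suppose that $u_n\le\min(u_{n-1},u_{n+1})$ at some site. Let $k+1$ be the first site with $u_{k+1}\ge u_n$. Remove the value $u_n$ and reinsert it between sites $k$ and $k+1$. The norm is unchanged, and the energy changes by

$$2\kappa(u_{n+1}-u_n)(u_n-u_{n-1})-2\kappa(u_n-u_k)(u_{k+1}-u_n)\le0 .$$

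The new sequence is a ground state with the same left tail, hence with the same $\mu$. The recurrence (2) makes it equal to $u$, which requires $u_{n-1}=u_n$. The mirror argument gives $u_{n+1}=u_n$. Then $u$ is constant, a contradiction. Every ground state is therefore a droplet.

### B. Competition between the branches

A rectangular trial profile on $\lceil N/\rho_*\rceil$ sites shows that ground states satisfy $F(u)\le C$ for large $N$. In particular, they are uniformly bounded. Multiplying Eq. (2) by $u_n$ and summing gives

$$(\mu-\mu_*)N=\sum_n\big[\kappa(u_{n+1}-u_n)^2+\tfrac12u_nW'(u_n)\big].$$

On bounded sets $|W'|\le C\sqrt W$. The Cauchy–Schwarz inequality then yields

$$\eta:=\mu-\mu_*=O(N^{-1/2}).$$

Choose $\mu_1<\mu_*<\mu_2$ in Theorem 2. Every ground state of large norm is one of the droplets $u^{M,\mu}$, and it remains to minimize over $M$.

Let $E_M(N)$ be the energy along branch $M$, so that $E_M'(N)=\mu$. Put $S_M=N_M(\mu_*)$. Equations (3) and (4) give

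$$S_M=N_0+\rho_*M+O(e^{-cM}),\qquad E_M(S_M)=\mu_*S_M+2\sigma+O(e^{-cM}).$$

Using $\rho'(\mu_*)=4$ in Eq. (4), we obtain for small $\eta$

$$\eta=\frac{N-S_M}{4M}\big[1+O(|\eta|+M^{-1})\big]+O(e^{-cM}). \tag{8}$$

Integration with respect to $N$ gives

$$E_M(N)-\mu_*N-2\sigma=\frac{(N-S_M)^2}{8M}\big[1+O(|\eta|+M^{-1})\big]+O(e^{-cM}). \tag{9}$$

The optimal label satisfies $M=N/\rho_*+O(\sqrt N)$. Compare it with the label whose $S_M$ is nearest to $N$. Equation (9) shows that the optimal label obeys $|N-S_M|\le\rho_*/2+o(1)$.

For $S_M\le N\le S_{M+1}$, only the labels $M$ and $M+1$ can therefore compete. On this interval $\eta=O(M^{-1})$ on both branches, and

$$E_{M+1}-E_M=\frac{(N-S_{M+1})^2-(N-S_M)^2}{8M}+O(M^{-2}),$$

$$E_{M+1}'-E_M'=-\frac{\rho_*}{4M}+O(M^{-2})<0 .$$

The two energies cross exactly once, at $T_M=(S_M+S_{M+1})/2+O(M^{-1})$. Substituting $M=N/\rho_*+O(1)$ in Eqs. (8) and (9) gives Eqs. (7) and (6). ∎

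### C. Comparison with the quasi-continuous approximation

In the continuum equation, the first integral is $\kappa u_x^2=W(u)-(\mu-\mu_*)u^2$. Droplets exist only for $\mu>\mu_*$, and their length diverges logarithmically as $\mu\to\mu_*$. The Thomas–Fermi value is thus approached from above, exponentially fast in $N$.

On the lattice, Eq. (7) confirms the limiting value found in Ref. [4], but the approach is different. The deviation is of order $1/N$ and changes sign infinitely often. Because the edges are pinned, added atoms first compress the plateau. The droplet gains one site when the compression energies of two neighboring branches become equal.

## VI. CONCLUSIONS

For every hopping rate, the cubic-quartic lattice has exactly two fronts inside a pinning interval that contains the Thomas–Fermi point. A large droplet in this interval is stable precisely when both edges are stable fronts, and Eq. (5) counts such droplets. The ground state undergoes infinitely many first-order transitions between on-site and inter-site profiles. Their spacing and the leading jump of the chemical potential are independent of $\kappa$.

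The norm beyond which these laws apply depends on $\kappa$ and has not been estimated. It is expected to grow rapidly in the continuum limit, where asymptotic studies of related lattices find an exponentially narrow pinning interval [8,9]. We have not classified droplets whose chemical potential tends to $\mu_\pm$ as $N\to\infty$, or states with several humps.

## APPENDIX A: COUNTING THE FRONTS

Throughout, $\kappa>0$ and $-4/27<\mu<0$. We regard $f$ as a complex polynomial. Complex solutions of Eq. (2) serve only as a counting device and are not states of Eq. (1).

### 1. Complex fronts

Let $u_n=x_n+iy_n$ solve Eq. (2) with all $y_n>0$. Define the angles $\alpha_n=\arg u_n$ and $\theta_n=\arg(u_n-A)$ in $(0,\pi)$, and put

$$J_n=\operatorname{Im}(\bar u_nu_{n+1}),\qquad K_n=\operatorname{Im}\big[(\bar u_n-A)(u_{n+1}-A)\big].$$

These have the signs of $\alpha_{n+1}-\alpha_n$ and $\theta_{n+1}-\theta_n$, respectively. With $a=1-A$ we have $f(u)=(u-A)(u^3-au^2-aAu)$. Equation (2) therefore gives

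$$\begin{aligned}\kappa(J_n-J_{n-1})&=|u_n|^2y_n\,r(u_n),&\quad r&=3x^2-y^2-2x,\\ \kappa(K_n-K_{n-1})&=|u_n-A|^2y_n\,q(u_n),&\quad q&=3x^2-y^2-2ax-aA.\end{aligned} \tag{A1}$$

The function $q$ is negative on the imaginary axis. The set $\{q\ge0,\ x>0\}$ is convex and contains $A$ in its interior. For $x\le0$ we have $r-q=A(a-2x)>0$. We also need the identities

$$u_{n+1}-u_n=s_nu_n+\tau_n(A-u_n),\qquad s_n=-\frac{K_n}{Ay_n},\quad \tau_n=-\frac{J_n}{Ay_n}, \tag{A2}$$

$$r(pu-\tau A)=p^2r(u)+2px(p-1-3\tau A)+3\tau^2A^2+2\tau A, \tag{A3}$$

where $p$ and $\tau$ are real.

Call a bounded solution an *upper front* if $y_n>0$ and $K_n\le0$ for all $n$, and $J_n\le0$ whenever $x_n>0$. Write $\hat x_n=\min\{\max(x_n,0),A\}$.

**Lemma 1.** *An upper front has $K_n<0$ and $\alpha_n<2\pi/3$ for all $n$, and $J_n<0$ whenever $x_n\ge0$. The sequence $\hat x_n$ is nondecreasing.*

*Proof.* (a) We first show that $x_j<0$ and $r(u_j)>0$ imply $J_j>0$. Otherwise $J_{j-1}<0$ by Eq. (A1). The backward form of Eq. (A2) reads $u_{j-1}=pu_j-\tau A$, with

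$$\tau=-\frac{J_{j-1}}{Ay_j}>0,\qquad 0<p=1+\tau+\frac{K_{j-1}}{Ay_j}\le1+\tau .$$

Hence $x_{j-1}<0$. Since $3A>1$, Eq. (A3) gives $r(u_{j-1})>0$. By induction, $J_k\le J_{j-1}<0$ for all $k<j$. As $u$ is bounded, the differences $\alpha_k-\alpha_{k+1}$ are bounded below by a positive constant, which is impossible.

(b) Let $x_j\ge0$. Then $J_{j-1}\le0$, because $J_{j-1}>0$ would give $\alpha_{j-1}<\pi/2$, contrary to the definition. If $x_j=0$, then $r(u_j)<0$ and $J_j<0$.

Suppose $x_j>0$ and $J_j=0$. Then $u_{j+1}=(1+s_j)u_j$ with $s_j\ge0$, and Eq. (A1) gives $r(u_j)\ge0\ge r(u_{j+1})$. Equation (A3) with $\tau=0$ forces $s_j=0$. Thus $u_{j+1}=u_j$ and $J_{j+1}=0$. Repeating the argument gives $u_{j+2}=u_j$, so $u_j$ is a nonreal zero of $f$. There is no such zero, so $J_j<0$.

(c) Suppose $K_j=0$. Then $q(u_j)\ge0\ge q(u_{j+1})$, so $x_j\neq0$, and $u_{j+1}=u_j+\tau_j(A-u_j)$.

If $x_j>0$, then $0<\tau_j<1$ by (b) and $y_{j+1}>0$. Convexity gives $q(u_{j+1})>0$, a contradiction.

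If $x_j<0$, then $r(u_j)>0$, and $\tau_j<0$ by (a). Along the ray from $A$ through $u_j$, the function $q$ is a polynomial of degree at most two. It is positive at $A$, negative on the imaginary axis, and nonnegative at $u_j$. It is therefore positive at $u_{j+1}$, which lies beyond $u_j$. This is again a contradiction.

(d) In the sector $\alpha\ge2\pi/3$ we have $x<0$ and $r>0$. If $u_j$ lay there, (a) and Eq. (A1) would keep the orbit there with $J_k\ge J_j>0$ for $k\ge j$. Then $\alpha_k$ would be unbounded.

(e) By (b), $x_n\ge0$ implies $x_{n+1}>0$. By (c), $x_n\ge A$ implies $x_{n+1}>A$. For $0\le x_n\le A$, Eq. (A2) gives $x_{n+1}\ge x_n$. ∎

Let $\mathcal C(\kappa,\mu)$ consist of the fronts, the upper fronts and their complex conjugates.

**Lemma 2.** *Every element of $\mathcal C$ tends to $0$ on the left and to $A$ on the right. If $u^k\in\mathcal C(\kappa_k,\mu_k)$ and the parameters converge within their domain, then suitable translates of a subsequence converge uniformly to an element of $\mathcal C$.*

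*Proof.* Let $v$ be a pointwise limit of translates of fronts or upper fronts. Then $\operatorname{Im}v\ge0$. If $\operatorname{Im}v$ vanishes at one site, Eq. (2) makes it vanish at both neighbors. Thus $v$ is an upper front or is real. In the real case, Lemma 1 and (E1) show that $0\le v\le A$ and that $v$ is nondecreasing.

For an upper front, $\theta_n$ is monotone, so $K_n\to0$ at both ends. Limits of its translates at either end have $K\equiv0$ and are real by Lemma 1. They equal the constant $\lim\hat x_n$. Hence $u_n$ tends to zeros of $f$ in $[0,A]$, and (E3) excludes $b$. Since $q(0)<0<q(A)$, the limit $A$ on the left or $0$ on the right would make $K_n$ positive. This proves the first claim.

For the second, conjugate if necessary and normalize $\hat x^k_0\le2/3<\hat x^k_1$. By (E1), a subsequence converges pointwise. The limit is an upper front or a nonconstant nondecreasing real solution. In the latter case it is a front, as in Sec. IV B.

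If convergence were not uniform, translates by $n_k\to\pm\infty$ would converge to a solution with $\hat x\equiv0$ or $\hat x\equiv A$ that differs from this constant. It cannot be an upper front, by the first claim. It cannot be real either, since it would then equal $\hat x$. ∎

By (E2), the convergence also holds in $\ell^2$ after subtracting the plateau.

### 2. Persistence under perturbations

**Lemma 3.** *For each front $\phi$ there is a site $n_0$ such that $L_+$ is positive definite on sequences vanishing at $n_0$.*

*Proof.* The positive differences $d_n=\phi_{n+1}-\phi_n$ solve $\kappa\Delta d_n=V_nd_n$, where $V_n$ is the mean of $f'$ over $[\phi_n,\phi_{n+1}]$. Thus $-\kappa\Delta+V$ is nonnegative, has kernel spanned by $d$, and has positive essential spectrum. Its Dirichlet restriction to any half-line is positive definite.

Now $f'$ decreases on $[0,1/2]$ and increases afterwards. Choose $j$ with $\phi_j\le1/2<\phi_{j+1}$. Then $V_n\le f'(\phi_n)$ for $n<j$, and $V_n\le f'(\phi_{n+1})$ for $n>j$. At least one of these inequalities also holds for $n=j$. Take $n_0=j+1$ if the first holds, and $n_0=j$ otherwise. The potential of $L_+$ is then at least $V_n$ to the left of $n_0$ and at least $V_{n-1}$ to its right. ∎

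**Lemma 4.** *A solution uniformly close to an element of $\mathcal C$, at nearby parameter values, belongs to $\mathcal C$.*

*Proof.* By (E2), the perturbed solution $u$ converges exponentially to $0$ and $A$. We use the following observation when $y>0$:

(B) If $x_k<2/3$ for all $k\le j$ and $x_j>0$, then $J_j\le0$.

Indeed, $r(u_j)<0$, so $J_j>0$ would give $J_{j-1}>J_j$ and $x_{j-1}>0$. Iteration contradicts $J_k\to0$.

Suppose first that the unperturbed solution is an upper front. The strict inequalities of Lemma 1, and $y>0$, persist on a long finite block. Fact (E2) gives $y>0$ in the tails. In the right tail $r,q>0$, so $J,K<0$ by Eq. (A1). In the left tail $q<0$, so $K<0$, and (B) applies. Thus $u$ is an upper front.

Suppose next that the unperturbed solution is a real front. If $u$ is real, it is increasing on a long block by continuity, and in the tails by (E2).

If $u$ is not real, $y$ is a null vector of a real Schrödinger operator close to $L_+$. By Lemma 3, zero is the lowest eigenvalue of that operator. So $y$ has one strict sign, which we may take positive.

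On $[0,A]$, the function $q$ changes sign once. Hence $q(u_n)$ is negative before some site and positive after it. Since $K$ vanishes at both ends, $K<0$. Likewise, there is a site $j$ such that $x_n<2/3$ for $n<j$ and $r(u_n)>0$ for $n>j$. Equation (A1) gives $J_n<0$ for $n\ge j$, and (B) covers $n<j$. ∎

### 3. The total multiplicity

Near $u\in\mathcal C$, prescribe $u_{n_0}=\xi$ and solve Eq. (2) at all other sites. For a real front, use the site in Lemma 3. For a complex one, choose a site where neither the left-decaying nor the right-decaying solution of $L_+w=0$ vanishes. Such a site exists far to the left.

The restricted operator is Fredholm of index zero and injective, hence invertible. The implicit function theorem gives a holomorphic family $u(\xi)$. What remains is the scalar equation

$$\Theta(\xi;\kappa,\mu):=f(u_{n_0})-\kappa\Delta u_{n_0}=0 .$$

The multiplicity of $u$ is the order of this zero. As usual for a Lyapunov–Schmidt reduction, it does not depend on the reduction chosen. For a real front, $\Theta_\xi$ is the Schur complement of the positive block in Lemma 3. Thus $L_+$ is positive if $\Theta_\xi>0$. It is invertible with one negative eigenvalue if $\Theta_\xi<0$.

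No $\Theta$ vanishes identically. Otherwise the nonisolated elements of $\mathcal C$ would form a nonempty set, compact modulo translations, on which $\sum y_n^2$ attains a maximum. By Lemma 4, this set contains a holomorphic disc through the maximizer. On the disc, $\sum y_n^2$ has Laplacian $2\sum|\partial_\xi u_n|^2\ge2$, which rules out an interior maximum.

It follows that $\mathcal C$ is finite modulo translations. By Lemmas 2 and 4 and Rouché's theorem, its total multiplicity is locally constant in $(\kappa,\mu)$, and hence constant.

We evaluate it by anticontinuum continuation [19]. Fix $\mu$ and let $\kappa$ be small. By (E1), every bounded solution is uniformly close to a sequence of zeros of $f$. The contraction principle gives exactly one complex solution near each such sequence. It is real by uniqueness, and its $L_+$ is invertible.

A front must correspond to a sequence $(\dots,0,0,b,\dots,b,A,A,\dots)$. Suppose there are two or more entries $b$. At the first of them $\Delta u<0$, so $u>b$. At the last $\Delta u>0$, so $u<b$. This is incompatible with monotonicity.

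The sequences with zero or one entry $b$ do give fronts. Equation (2) makes $u>0$ at the last site near $0$, and $u<A$ at the first site near $A$. Fact (E2) then gives monotone tails. Their operators $L_+$ have zero and one negative eigenvalues, respectively.

The total multiplicity is therefore **two** for all parameters. The set $\mathcal C$ consists of two simple fronts, one double front, or one complex conjugate pair.

Two simple fronts always have opposite signs of $\Theta_\xi$. To see this, decrease $\kappa$ while they remain simple, which preserves their signs. Either they reach the small-$\kappa$ regime, or they merge into a double zero. Near a double zero, the two simple real zeros have opposite slopes.

### 4. The pinning interval

Fix $\kappa$, and let $I$ be the set of $\mu\in(-4/27,0)$ for which a front exists. It is relatively closed by Lemma 2. It stays away from $0$ and $-4/27$. Otherwise fronts normalized at level $1/2$ would converge to a bounded concave or convex solution. That solution would equal $1/2$, which is not a zero of $f$ at either endpoint.

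*The set $I$ is an interval.* Take fronts $\phi',\phi''$ at $\mu'<\mu''$. The first decays faster on the left and has the lower plateau, so after translation $\phi'\le\phi''$. For intermediate $\mu$ they are a subsolution and a supersolution. For large $C$, the iteration

$$u\mapsto(C-\kappa\Delta)^{-1}\big(Cu-f(u)\big)$$

preserves order and monotonicity in $n$. Starting from $\phi'$, it increases to a front lying between $\phi'$ and $\phi''$.

*Double fronts occur exactly at the ends of $I$.* A simple front persists on both sides of its $\mu$. At a double front, Lemma 3 shows that the kernel of $L_+$ is spanned by a positive $\chi$, normalized by $\chi_{n_0}=1$. Differentiating Eq. (2) and pairing with $\chi$ gives $\Theta_\mu=-\langle\chi,\phi\rangle\ne0$. Since $\Theta_{\xi\xi}\ne0$, nearby real zeros exist on only one side of $\mu$. By Lemma 2 there are no other fronts at nearby $\mu$.

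*The value $\mu_*$ is interior to $I$.* Following the variational construction of Ref. [20], minimize $F$ over nonnegative sequences with limits $0$ and $A_*$. Truncate a sequence at $A_*$ and delete every entry smaller than an earlier one. If the result terminates on the right, continue it by $A_*$. These operations do not increase $F$.

A minimizing sequence can thus be taken nondecreasing, with $u_0\le2/3<u_1$. By Fatou's lemma, a pointwise limit is a minimizer. It is positive, since raising a zero entry next to a positive one lowers $F$. It therefore solves Eq. (2) and is a front.

The nearby real sequences $u(\xi)$ are positive by (E2), and $dF(u(\xi))/d\xi=2\Theta$. A double zero of $\Theta$ would be an inflection point of $F$ rather than a minimum. So the front is simple and $\mu_*$ is interior to $I$. This completes the proof of Theorem 1. ∎
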